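# Almost every planar point-vortex configuration has a global solution, for all intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Euler point-vortex system in the plane has a global solution for almost every initial configuration, for any number of vortices and any intensities. This removes the hypothesis of Marchioro and Pulvirenti that no partial sum of the intensities vanishes, and proves a conjecture of Godard-Cadillac. Quantitatively, the data in a bounded set for which two vortices come within distance ε in a given time have measure $O(\varepsilon^2)$ up to a power of $\log(1/\varepsilon)$. The exponent 2 is optimal. The proof also covers a range of generalized SQG vortex systems.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. Fix $N\ge2$, intensities $\gamma_1,\dots,\gamma_N\in\mathbb R\setminus\{0\}$ and $\beta\in[0,2)$. We consider

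$$\dot z_p=\sum_{q\ne p}\gamma_qK(z_p-z_q),\qquad K(x)=\frac{ix}{|x|^{2+\beta}},\tag{1}$$

on the set $X\subset\mathbb C^N$ of configurations of distinct points. Up to the unit of time, $\beta=0$ is the Euler point-vortex system. The value $\beta=2-2s$ gives the generalized SQG system with velocity $\nabla^\perp(-\Delta)^{-s}\omega$.

Solutions can collapse in finite time [1], and a basic question is whether such data are exceptional. Call a nonempty set $S\subset[N]=\{1,\dots,N\}$ *neutral* if $\sum_{p\in S}\gamma_p=0$.

### Previous results

When the phase space has finite volume, almost-everywhere global existence for Euler vortices is known for all intensities. It is due to Dürr and Pulvirenti on the torus [4], to Marchioro and Pulvirenti in the disc [8], and to Donati in smooth bounded domains [3].

In the plane, the known results for general $N$ restrict the intensities.

- Marchioro and Pulvirenti [9, Ch. 4, Thm. 2.2] proved it for $\beta=0$ when **no subset is neutral**.
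- Geldhauser and Romito [5] extended this to $s>1/2$ under the same hypothesis.
- Godard-Cadillac [6, Thm. 2.7] proved it for all $s\in(0,1]$ when **no proper subset is neutral**. To our knowledge this is the best previous result. He conjectured that the Marchioro–Pulvirenti theorem holds with no hypothesis on the intensities [6, Conj. 2.6].

These hypotheses exclude the most familiar mixed system: three or more vortices of intensities $\pm1$ with both signs present. Their role is to keep the mutual distances bounded uniformly in the data. A neutral cluster can travel arbitrarily fast, so that bound fails in general. It is not even known whether vortices can reach infinity in finite time; see [6, §2.3] and the blow-up scenario suggested by Zbarsky [12, §3].

### New results

**Theorem 1.** *Let $\beta=0$. For every $N$ and all nonzero intensities, the solution of (1) exists for all $t\in\mathbb R$ for Lebesgue-almost every initial configuration.*

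Theorem 1 follows from a quantitative estimate. Write $r_{pq}=|z_p-z_q|$ and $m(z)=\min_{p\ne q}r_{pq}$. Let $T_*(z)$ be the forward lifetime of the solution $z(t)$ starting at $z$, and put

$$\tau_\varepsilon(z)=\inf\{t\in[0,T_*(z)):m(z(t))\le\varepsilon\},\qquad\inf\emptyset=\infty .$$

Let $\kappa$ be the largest number of pairwise disjoint neutral sets whose union is not all of $[N]$. Thus $0\le\kappa\le(N-1)/2$.

**Theorem 2.** *Let $\beta\in[0,2)$, with arbitrary nonzero intensities. There is $C=C(N,\gamma,\beta)$ such that, for all $0<\varepsilon\le\rho$ and $T>0$,*

$$\Big|\big\{z\in X:\ \max_p|z_p|\le\rho,\ \tau_\varepsilon(z)\le T\big\}\Big|\le C\rho^2\varepsilon^2A^{N-2}\Big(\log\frac{2A}{\varepsilon^2}\Big)^{\kappa+1},\tag{2}$$

*where $A=\rho^2+T\varepsilon^{-\beta}$.*

For $\beta=0$ and fixed $\rho,T$, the bound is $O(\varepsilon^2\log^{\kappa+1}(1/\varepsilon))$. The power $\varepsilon^2$ is optimal, since the data with $m(z)\le\varepsilon$ already have measure of that order.

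**Corollary 3.** *Let the nonzero intensities be arbitrary.*

1. *If $(N-2)\beta<2$, the data whose solution exists for all $t\in\mathbb R$ form an invariant dense $G_\delta$ set of full measure. On this set (1) defines a measure-preserving flow.*
2. *If $\beta=0$, then for almost every datum and every $\delta>0$ there is $c>0$ such that, for all $t\in\mathbb R$,*

$$m(z(t))\ge c\,(1+|t|)^{-(N-2)/2-\delta},\qquad\max_p|z_p(t)|\le c^{-1}(1+|t|)^{N/2+\delta}.$$

For $N\ge3$, the condition in part 1 reads $s>(N-3)/(N-2)$. We do not settle the generalized SQG problem outside this range. We also do not decide whether escape to infinity in finite time occurs for some exceptional data.

### Idea of the proof

We use the two facts that Grotto and Peccati [7] combine in their study of independently scattered random vorticity.

- In the symmetrized weak formulation of Delort and Schochet [2, 11], the time derivative of $\int\varphi\,d\omega$ is a double integral whose kernel is bounded by $C\|D^2\varphi\|_\infty$, however singular $\omega$ is.
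- Independent uniform scattering of vortices is invariant. Hence time integrals along orbits can be estimated by static integrals.

In the plane the invariant measure is infinite, and we use the first fact to make up for this. Testing at large scales shows that a cluster which has separated to distance $\ell$ is neutral and has dipole moment $O(1/\ell)$. Its position ranges over an area of order $\ell^2$, and its dipole moment over an area of order $\ell^{-2}$. These factors cancel, so the reachable configurations of diameter at most $R$ have volume only $O(\log^\kappa R)$.

On this thin set we estimate the flux towards small distances, as in [4, 9]. Isolated neutral triples give too large a contribution. We remove it with a first integral of the three-vortex problem.

## 2. Preliminaries

Constants $C$ depend only on $N,\gamma,\beta$. Put $\|\gamma\|=\sum_p|\gamma_p|$. For nonempty $S\subset[N]$, set

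$$P_S=\sum_{p\in S}\gamma_pz_p,\qquad\operatorname{gap}(S)=\min_{p\in S,\ q\notin S}r_{pq},$$

with $\operatorname{gap}([N])=\infty$. If $S$ is neutral, $P_S$ is translation invariant.

**Lifetime.** If $m(z(t))$ stays bounded below on a bounded time interval, the velocities are bounded and the solution stays in a compact subset of $X$. Hence $T_*\le T$ implies $\tau_\varepsilon\le T$ for every $\varepsilon>0$. By continuous dependence, the sets $\{T_*>T\}$ and $\{\tau_\varepsilon>T\}$ are open.

**Kernel bounds.** For $|x|,|y|\ge\varepsilon$,

$$|K(x)|\le\frac{\varepsilon^{-\beta}}{|x|},\qquad|K(x)-K(y)|\le3\varepsilon^{-\beta}\frac{|x-y|}{|x||y|}.\tag{3}$$

For the second bound, write $K(x)=i\Psi(1/\bar x)$ with $\Psi(w)=|w|^\beta w$. The map $\Psi$ is $(1+\beta)\varepsilon^{-\beta}$-Lipschitz on the disc $|w|\le1/\varepsilon$.

**Invariance.** Let $Q$ be $X$ modulo translations. Let $\lambda$ be Lebesgue measure on $Q$ in the coordinates $(z_p-z_N)_{p<N}$. We identify translation-invariant sets and functions on $X$ with sets and functions on $Q$.

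The vector field (1) is divergence free. In the coordinates $((z_p-z_N)_{p<N},z_N)$ it does not depend on $z_N$, so it induces a divergence-free field on $Q$. Its time-$t$ map is injective and preserves $\lambda$ on its domain. Therefore, for every Borel function $W\ge0$ on $Q$ and every $t\ge0$,

$$\int_{\{T_*>t\}}W(z(t))\,d\lambda(z)\le\int_QW\,d\lambda.\tag{4}$$

**Scaling.** If $z(t)$ solves (1), so does $c\,z(c^{-2-\beta}t)$ for $c>0$. Replacing $(\rho,\varepsilon,T)$ by $(c\rho,c\varepsilon,c^{2+\beta}T)$ multiplies $A$ by $c^2$ and both sides of (2) by $c^{2N}$. It is therefore enough to prove (2) for one value of $A$.

## 3. The reachable configurations

Let $\mathcal C_\varepsilon$ be the set of $z\in X$ with the following two properties.

- **(C1)** $\varepsilon\le r_{pq}\le1/\varepsilon$ for all $p\ne q$.
- **(C2)** There is an index $o\in[N]$ such that every nonempty $S\subset[N]\setminus\{o\}$ with $\operatorname{gap}(S)\ge1$ is neutral and satisfies $|P_S|\le1/\operatorname{gap}(S)$.

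This is a translation-invariant Borel set.

**Lemma 4.** *There is $A_1=A_1(N,\gamma)>0$ with the following property. Suppose that $0<\varepsilon\le\rho$ and $A=\rho^2+T\varepsilon^{-\beta}\le A_1$. If $\max_p|z_p|\le\rho$ and $m(z)>\varepsilon$, then $z(t)\in\mathcal C_\varepsilon$ for $0\le t\le\min(T,\tau_\varepsilon(z))$.*

*Proof.* On this time interval $m\ge\varepsilon$. Since $\rho\le\rho^2/\varepsilon$,

$$|z_p(t)|\le\rho+\|\gamma\|T\varepsilon^{-1-\beta}\le(1+\|\gamma\|)A/\varepsilon .$$

This gives (C1) if $A_1$ is small.

Let $\varphi\in C_c^\infty(\mathbb R^2)$ vanish near the origin. Since $K$ is odd,

$$\frac d{dt}\sum_p\gamma_p\varphi(z_p)=\sum_{p<q}\gamma_p\gamma_q\big(\nabla\varphi(z_p)-\nabla\varphi(z_q)\big)\cdot K(z_p-z_q).$$

By (3), the right side has modulus at most $\|\gamma\|^2\varepsilon^{-\beta}\|D^2\varphi\|_\infty$. Taylor's formula at the origin gives $|\varphi(z_p(0))|\le\rho^2\|D^2\varphi\|_\infty$. Hence

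$$\Big|\sum_p\gamma_p\varphi(z_p(t))\Big|\le CA\|D^2\varphi\|_\infty.\tag{5}$$

Now fix $t$; all positions below are taken at time $t$. Let $o$ be a vortex nearest to the origin. Let $S\not\ni o$ be nonempty, with $\ell=\operatorname{gap}(S)\ge1$. For $p\in S$ we have $\ell\le|z_p-z_o|\le2|z_p|$, so $|z_p|\ge\ell/2$.

Join two elements of $S$ when their distance is less than $\ell$, and let $U$ be a connected component of this graph. The vortices of $U$ have diameter at most $(N-1)\ell$. They lie at distance at least $\ell$ from all other vortices.

Let $\chi$ be the indicator function of the $\ell/4$-neighbourhood of $\{z_p:p\in U\}$, convolved with a standard mollifier of radius $\ell/8$. Then $\chi=1$ at the vortices of $U$, and $\chi$ vanishes near the origin and near all other vortices. Also $\|D^k\chi\|_\infty\le C\ell^{-k}$ for $k\le2$.

Taking $\varphi=\chi$ in (5) gives

$$\Big|\sum_{p\in U}\gamma_p\Big|\le CA\ell^{-2}\le CA_1 .$$

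There are only finitely many partial sums of the intensities. So for small $A_1$ this forces $U$ to be neutral.

Next pick $j\in U$, and apply (5) to the real and imaginary parts of $\chi(x)(x-z_j)$. Their second derivatives are bounded by $C/\ell$. Since $U$ is neutral, we obtain $|P_U|\le CA/\ell$.

Summing over the components, $S$ is neutral and $|P_S|\le CA_1/\ell$. This is at most $1/\ell$ for small $A_1$. ∎

## 4. The volume of the reachable set

In this section $0<\varepsilon\le1/e$ and $\Lambda=\log(1/\varepsilon)\ge1$.

**Lemma 5.** *Let $p,q,l$ be distinct, let $0<\delta<1$ and $u>0$, and put*

$$Y=\{z\in\mathcal C_\varepsilon:\ r_{pq}\le\delta,\ r_{pl}\le u\}.$$

*(a) If $\{p,q,l\}$ is not neutral, then $\lambda(Y)\le C\delta^2u^2\Lambda^\kappa$.*

*(b) If $\{p,q,l\}$ is neutral and $L\ge1$, then*

$$\lambda\big(Y\cap\{\operatorname{gap}(\{p,q,l\})\le L\}\big)\le C\delta^2u^2L^2\Lambda^\kappa .$$

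*Proof.* **Step 1: decomposition by spanning trees.** For $z\in\mathcal C_\varepsilon$, choose an index $o$ as in (C2). Choose also a spanning tree on $[N]$ of minimal total Euclidean length. Call an edge *long* if its length is at least 1.

A *type* consists of $o$, the tree, its set of long edges, and an ordering of the long edges by length. The number of types is bounded in terms of $N$. It therefore suffices to estimate the measure of those configurations, in the set under consideration, that admit one fixed type. We may assume there is at least one.

By the usual exchange argument, minimality implies:

$(*)$ every edge on the tree path from $j$ to $j'$ has length at most $r_{jj'}$.

Deleting the long edges splits $[N]$ into *blocks* $B_0,\dots,B_k$, with $o\in B_0$. Distances within a block are less than $N$. By $(*)$, distances between different blocks are at least 1.

The blocks form a tree rooted at $B_0$. For $n\ge1$, let $y_n$ be the edge vector of the long edge joining $B_n$ to its parent. Let $S_n$ be the union of $B_n$ and its descendants. By $(*)$, $\operatorname{gap}(S_n)=|y_n|$. By (C1) and (C2), $S_n$ is neutral, and with $D_n=P_{S_n}$,

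$$1\le|y_n|\le1/\varepsilon,\qquad|D_n|\le1/|y_n|.\tag{6}$$

The block $B_n$ is $S_n$ minus the disjoint sets $S_{n'}$ of its children. So $B_n$ is neutral for $n\ge1$, and

$$P_{B_n}=D_n-\sum_{n'\text{ child of }n}D_{n'}.\tag{7}$$

In particular $k\le\kappa$.

**Step 2: coordinates.** Let $\mathcal L$ be the real vector space of linear forms $\sum_jc_jz_j$ with real coefficients and $\sum_jc_j=0$. Any basis of $\mathcal L$ gives $N-1$ complex coordinates on $Q$, in which $\lambda$ is a constant multiple of Lebesgue measure. All bases used below come from a finite list depending only on $N$ and $\gamma$, so these constants are bounded by $C$.

Let $\mathcal L_n\subset\mathcal L$ consist of the forms involving only vortices of $B_n$. The edge vectors of a spanning tree form a basis of $\mathcal L$. Hence

$$\mathcal L=\mathcal L_0\oplus\dots\oplus\mathcal L_k\oplus\operatorname{span}(y_1,\dots,y_k).$$

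For $n\ge1$, $P_{B_n}$ is a nonzero element of $\mathcal L_n$. Choose sets $\mathcal F_n$ of differences $z_j-z_{j'}$, with $j,j'\in B_n$, such that:

- $\mathcal F_0$ is a basis of $\mathcal L_0$;
- for $n\ge1$, $\mathcal F_n$ completes $P_{B_n}$ to a basis of $\mathcal L_n$.

The relations (7) are triangular, so

$$\mathcal F_0,\dots,\mathcal F_k,\quad(y_1,D_1),\dots,(y_k,D_k)\tag{8}$$

together form a basis of $\mathcal L$. Each coordinate in $\mathcal F_n$ has modulus less than $N$. By (6), each pair $(y_n,D_n)$ lies in a set of volume

$$\int_{1\le|y|\le1/\varepsilon}\frac{\pi}{|y|^2}\,dy=2\pi^2\Lambda.\tag{9}$$

**Step 3: the constraints on $p,q,l$.** Since $\delta<1$, the vortices $p$ and $q$ lie in the same block $B_n$. Put

$$J=\{p,q,l\}\cap B_n,\qquad\mathcal G=\{z_p-z_j:\ j\in J\setminus\{p\}\}.$$

*Case 1: $n=0$ or $B_n\ne J$.* We can choose $\mathcal F_n\supset\mathcal G$. This is clear if $n=0$. If $n\ge1$, the form $P_{B_n}$ has a nonzero coefficient at a vortex outside $J$, so it is independent of $\mathcal G$.

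Integrate in the coordinates (8), using (9). If $l\in J$, we get the bound $C\delta^2u^2\Lambda^k$. If $l\notin J$, we get $C\delta^2\Lambda^k$. This suffices, because then $u\ge r_{pl}\ge1$.

*Case 2: $n\ge1$ and $B_n=J$.* Now $\mathcal G$ is a basis of $\mathcal L_n$. Let $y_\nu$ be the shortest long edge with an endpoint in $B_n$. The index $\nu$ is determined by the type, and is either $n$ or a child of $n$. Every tree path leaving $B_n$ uses a long edge with an endpoint in $B_n$. So $(*)$ gives

$$|y_\nu|\le\operatorname{gap}(J).$$

In (8), replace $\mathcal F_n$ and $D_\nu$ by $\mathcal G$. The number of forms is unchanged. The new forms span a space containing $\mathcal L_n$, hence $\mathcal F_n$ and $P_{B_n}$, and hence $D_\nu$ by (7). So they again form a basis.

Integrate in this basis, using (9) for the $k-1$ remaining pairs.

- If $J=\{p,q\}$, then $|y_\nu|\le r_{pl}\le u$. The bound is $C\delta^2u^2\Lambda^{k-1}$.
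- If $J=\{p,q,l\}$, this triple is the neutral block $B_n$, so we are in part (b). Then $|y_\nu|\le L$, and the bound is $C\delta^2u^2L^2\Lambda^{k-1}$.

Since $k\le\kappa$ and $\Lambda,L\ge1$, both statements follow. ∎

## 5. A first integral for neutral triples

The factor $L^2$ in Lemma 5(b) comes from a small neutral triple far from the other vortices. Its side lengths can oscillate rapidly. The next lemma shows that, for a triple on its own, each side stays comparable to a conserved quantity. The reduction to one complex variable used in the proof is classical; see Rott and Aref [10].

**Lemma 6.** *Let $p,q,j$ be distinct, with $\gamma_p+\gamma_q+\gamma_j=0$. There is a bounded $C^1$ function $G_{pqj}:\mathbb C\to\mathbb R$ with bounded gradient such that*

$$\log r_{pq}+G_{pqj}\Big(\frac{z_p-z_q}{z_p-z_j}\Big)\tag{10}$$

*is a first integral of system (1) for the three vortices $p,q,j$ alone.*

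*Proof.* Put

$$a=\frac{\gamma_q}{\gamma_p+\gamma_q},\quad b=\frac{\gamma_p}{\gamma_p+\gamma_q},\quad\xi=z_p-z_q,\quad w=bz_p+az_q-z_j .$$

Then $a+b=1$ and $ab\ne0$. Also $z_p-z_j=w+a\xi$ and $z_q-z_j=w-b\xi$.

The quantity $w$ is a multiple of the impulse $P_{\{p,q,j\}}$, so it is conserved. The energy

$$\gamma_p\gamma_qE(r_{pq})+\gamma_p\gamma_jE(r_{pj})+\gamma_q\gamma_jE(r_{qj})$$

is also conserved, where $E(r)=\log r$ if $\beta=0$ and $E(r)=r^{-\beta}$ if $\beta>0$. For $w\ne0$, put $\zeta=\xi/w$. It follows that

$$h(\zeta)=E(|\zeta|)-\frac1aE(|1+a\zeta|)-\frac1bE(|1-b\zeta|)$$

is conserved.

The number $\mu=1-|a|^{-\beta}/a-|b|^{-\beta}/b$ is nonzero. Indeed, if $a,b\in(0,1)$ then $\mu<0$. Otherwise, say $a>1$ and $b<0$, and then $\mu=1-a^{-1-\beta}+|b|^{-1-\beta}>0$.

Define $h_0$ near $\zeta=0$ and $h_\infty$ near $\zeta=\infty$ by

$$h_0=h,\qquad h_\infty=\frac h\mu\qquad(\beta=0),$$

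$$h_0=-\frac1\beta\log\Big(h+\frac1a+\frac1b\Big),\qquad h_\infty=-\frac1\beta\log\frac h\mu\qquad(\beta>0).$$

Then $h_0-\log|\zeta|$ extends to a $C^1$ function near $0$. Likewise, $h_\infty-\log|\zeta|$ extends to a $C^1$ function of $1/\zeta$ near $\infty$. For $\beta=0$ this is immediate. For $\beta>0$ it follows from the identities

$$h+\frac1a+\frac1b=|\zeta|^{-\beta}\big(1+|\zeta|^\beta\sigma(\zeta)\big),$$

$$h=|\zeta|^{-\beta}\Big(1-\frac{|a+1/\zeta|^{-\beta}}a-\frac{|b-1/\zeta|^{-\beta}}b\Big),$$

where $\sigma$ is smooth near $0$ and $\sigma(0)=0$.

On the Riemann sphere, take small disjoint closed discs $\Delta_0$ and $\Delta_\infty$ about $0$ and $\infty$. Choose them inside these neighbourhoods and avoiding $-1/a$ and $1/b$. Choose $H$ larger than the maximum of $|h_0|$ on $\partial\Delta_0$ and of $|h_\infty|$ on $\partial\Delta_\infty$. Let $\psi:\mathbb R\to\mathbb R$ be smooth, with $\psi(x)=0$ for $|x|\le H$ and $\psi(x)=x$ for $|x|\ge H+1$.

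On $\mathbb C\setminus\{0\}$, define $F=\psi(h_0)$ in $\Delta_0$, $F=\psi(h_\infty)$ in $\Delta_\infty$, and $F=0$ elsewhere. The function $F$ vanishes near both boundary circles, so it is smooth. Locally it is either zero or a function of $h$, so it is conserved.

Since $F=h_0$ near $0$ and $F=h_\infty$ near $\infty$, the function $F-\log|\zeta|$ extends to a $C^1$ function on the sphere. The variable

$$\eta=\frac{z_p-z_q}{z_p-z_j}=\frac{\zeta}{1+a\zeta}$$

is a Möbius function of $\zeta$. Define $G_{pqj}(\eta)=F(\zeta)-\log|\zeta|$. This function is $C^1$ on the sphere, so on $\mathbb C$ it is bounded and has bounded gradient.

Where $w\ne0$, expression (10) equals $\log|w|+F(\zeta)$, so its derivative along the three-vortex field vanishes. By continuity, this derivative also vanishes where $w=0$. ∎

## 6. Proof of Theorem 2

For $p\ne q$, define a translation-invariant $C^1$ function on $X$ by

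$$f_{pq}=\log r_{pq}+\sum_jG_{pqj}(\eta_j),\qquad\eta_j=\frac{z_p-z_q}{z_p-z_j}.$$

The sum runs over those $j\notin\{p,q\}$ for which $\{p,q,j\}$ is neutral. Choose $C_0$ such that $|f_{pq}-\log r_{pq}|\le C_0$ for all pairs, and put $M=e^{1+2C_0}$.

By scaling, we may assume $A=\min(A_1,(2M)^{-2})$. Then

$$\varepsilon\le\rho\le\frac1{2M},\qquad T\varepsilon^{-\beta}\le1,\qquad1\le\Lambda=\log\frac1\varepsilon\le C\log\frac{2A}{\varepsilon^2}.$$

It suffices to bound the left side of (2) by $C\rho^2\varepsilon^2\Lambda^{\kappa+1}$.

Let $Z_{pq}=\mathcal C_\varepsilon\cap\{r_{pq}\le M\varepsilon\}$. Write $\dot f_{pq}$ for the derivative of $f_{pq}$ along the full vector field (1).

### Step 1: a pointwise bound

For $l\notin\{p,q\}$, put $g_l=\operatorname{gap}(\{p,q,l\})$. Set $\theta_l=\varepsilon/g_l$ if $\{p,q,l\}$ is neutral, and $\theta_l=1$ otherwise. On $\mathcal C_\varepsilon$ we always have $\varepsilon/g_l\le\theta_l\le1$. We claim that

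$$|\dot f_{pq}|\le C\varepsilon^{-\beta}\sum_{l\ne p,q}\frac{\theta_l}{r_{pl}^2}\qquad\text{on }Z_{pq}.\tag{11}$$

On $Z_{pq}$ we have $r_{pl}\le r_{ql}+M\varepsilon\le(1+M)r_{ql}$. The mutual interaction of $p$ and $q$ is perpendicular to $z_p-z_q$. Therefore

$$\frac d{dt}\log r_{pq}=\sum_{l\ne p,q}s_l,\qquad s_l=\gamma_l\operatorname{Re}\frac{K(z_p-z_l)-K(z_q-z_l)}{z_p-z_q}.$$

By (3), $|s_l|\le C\varepsilon^{-\beta}r_{pl}^{-2}$. This is the required bound when $\{p,q,l\}$ is not neutral.

Now let $\{p,q,j\}$ be neutral. By Lemma 6, the interactions within this triple contribute exactly $-s_j$ to $\frac d{dt}G_{pqj}(\eta_j)$. This cancels the term $s_j$.

A vortex $l\notin\{p,q,j\}$ contributes to $\dot\eta_j$ the amount

$$\gamma_l\eta_j\left(\frac{K(z_p-z_l)-K(z_q-z_l)}{z_p-z_q}-\frac{K(z_p-z_l)-K(z_j-z_l)}{z_p-z_j}\right).$$

We have $|\eta_j|\le M\varepsilon/r_{pj}$, and $\nabla G_{pqj}$ is bounded. By (3), the resulting term of $\dot f_{pq}$ has modulus at most

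$$C\varepsilon^{-\beta}\frac{\varepsilon}{r_{pj}}\Big(\frac1{r_{pl}^2}+\frac1{r_{pl}r_{jl}}\Big).\tag{12}$$

Since $j\notin\{p,q,l\}$, both $r_{pj}$ and $r_{jl}$ are at least $g_l$. The larger of the two is at least $r_{pl}/2$, so $r_{pj}r_{jl}\ge g_lr_{pl}/2$. Hence (12) is at most $C\varepsilon^{-\beta}(\varepsilon/g_l)r_{pl}^{-2}$. This proves (11).

### Step 2: integration

Fix $l\notin\{p,q\}$. By (C1), $Z_{pq}$ is covered by at most $C\Lambda$ dyadic shells $u/2<r_{pl}\le u$. On each shell we apply Lemma 5 with $\delta=M\varepsilon<1$.

If $\{p,q,l\}$ is not neutral, part (a) shows that each shell contributes at most $C\varepsilon^2\Lambda^\kappa$ to $\int_{Z_{pq}}\theta_lr_{pl}^{-2}\,d\lambda$.

Suppose that $\{p,q,l\}$ is neutral. If $N=3$, then $\theta_l=0$. If $N\ge4$, then $g_l\le1/\varepsilon$. Split the shell into the region $g_l\le1$ and the regions $L/2<g_l\le L$, where $L=2,4,8,\dots$ and $L<2/\varepsilon$. By part (b), the shell contributes at most

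$$C\varepsilon^2\Lambda^\kappa\Big(1+\sum_L\frac{2\varepsilon}{L}\,L^2\Big)\le C\varepsilon^2\Lambda^\kappa .$$

Summing over shells and indices, the function $W=\sum_{p<q}\mathbf 1_{Z_{pq}}|\dot f_{pq}|$ satisfies

$$\int_QW\,d\lambda\le C\varepsilon^{2-\beta}\Lambda^{\kappa+1}.\tag{13}$$

### Step 3: the flux estimate

The data with $\max_p|z_p|\le\rho$ and $m(z)\le M\varepsilon$ have measure at most $C\varepsilon^2\rho^{2N-2}\le C\varepsilon^2\rho^2$. It remains to treat

$$\mathcal E=\{z\in X:\ \max_p|z_p|\le\rho,\ m(z)>M\varepsilon,\ \tau_\varepsilon(z)\le T\}.$$

This set is $\sigma$-compact, so its image $\mathcal E'$ in $Q$ is Borel. Integrating over $z_N$ gives $|\mathcal E|\le\pi\rho^2\lambda(\mathcal E')$.

Let $z\in\mathcal E$. At time $\tau_\varepsilon$, some pair $p<q$ has $r_{pq}=\varepsilon$. Let $t_1$ be the last earlier time at which $r_{pq}=M\varepsilon$. By Lemma 4, $z(t)\in Z_{pq}$ for $t_1\le t\le\tau_\varepsilon$. Over this interval $f_{pq}$ decreases by at least $\log M-2C_0=1$. Hence

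$$\int_0^{\min(T,T_*(z))}W(z(t))\,dt\ge1 .$$

This inequality depends only on the class of $z$ in $Q$. Integrate it over $\mathcal E'$, and use Tonelli's theorem, (4) and (13):

$$\lambda(\mathcal E')\le T\int_QW\,d\lambda\le CT\varepsilon^{-\beta}\,\varepsilon^2\Lambda^{\kappa+1}\le C\varepsilon^2\Lambda^{\kappa+1}.$$

Thus $|\mathcal E|\le C\rho^2\varepsilon^2\Lambda^{\kappa+1}$, which proves Theorem 2. ∎

## 7. Proof of Theorem 1 and Corollary 3

Assume $(N-2)\beta<2$. For $\beta=0$ this holds for every $N$.

Fix $\rho$ and $T$. The data with $\max_p|z_p|\le\rho$ and $T_*\le T$ belong to the set in (2) for every $\varepsilon$. As $\varepsilon\to0$, the right side of (2) is

$$O\big(\varepsilon^{2-(N-2)\beta}\log^{\kappa+1}(1/\varepsilon)\big),$$

which tends to zero. So these data form a null set. Taking the union over positive integers $\rho$ and $T$ shows that $T_*=\infty$ almost everywhere. Reversing time amounts to replacing $\gamma$ by $-\gamma$, so the same holds backward in time. This proves Theorem 1.

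For each positive integer $n$, the data whose solution exists on $[-n,n]$ form an open set of full measure. The intersection of these sets is an invariant dense $G_\delta$ of full measure. On it the solution maps form a group, and they preserve Lebesgue measure by Liouville's theorem. This proves part 1 of Corollary 3.

For part 2, let $\beta=0$ and fix $\rho,\delta>0$. For large $n$, apply (2) with

$$T_n=2^n,\qquad\varepsilon_n=2^{-n((N-2)/2+\delta)}.$$

The resulting bounds are $O(2^{-2n\delta}n^{\kappa+1})$, which is summable. By the Borel–Cantelli lemma, almost every datum with $\max_p|z_p|\le\rho$ satisfies $m(z(t))>\varepsilon_n$ on $[0,2^n]$ for all large $n$. This gives the lower bound on $m(z(t))$ for $t\ge0$. Integrating $|\dot z_p|\le\|\gamma\|/m$ gives the upper bound on the positions. Finally, let $\rho$ and $1/\delta$ run through the positive integers, and reverse time. ∎

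## References

1. H. Aref, *Motion of three vortices*, Phys. Fluids 22 (1979).
2. J.-M. Delort, *Existence de nappes de tourbillon en dimension deux*, J. Amer. Math. Soc. 4 (1991).
3. M. Donati, *Two-dimensional point vortex dynamics in bounded domains: global existence for almost every initial data*, SIAM J. Math. Anal. 54 (2022).
4. D. Dürr and M. Pulvirenti, *On the vortex flow in bounded domains*, Comm. Math. Phys. 85 (1982).
5. C. Geldhauser and M. Romito, *Point vortices for inviscid generalized surface quasi-geostrophic models*, arXiv:1812.05166.
6. L. Godard-Cadillac, *Vortex collapses for the Euler and quasi-geostrophic models*, arXiv:2101.11258.
7. F. Grotto and G. Peccati, *Infinitesimal invariance of completely random measures for 2D Euler equations*, arXiv:2110.05206.
8. C. Marchioro and M. Pulvirenti, *Vortex Methods in Two-Dimensional Fluid Dynamics*, Lecture Notes in Physics 203, Springer, 1984.
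9. C. Marchioro and M. Pulvirenti, *Mathematical Theory of Incompressible Nonviscous Fluids*, Springer, 1994.
10. N. Rott, *Three-vortex motion with zero total circulation*, with an addendum by H. Aref, Z. Angew. Math. Phys. 40 (1989).
11. S. Schochet, *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Comm. Partial Differential Equations 20 (1995).
12. S. Zbarsky, *Bounds on growth and impossibility of collapse for point vortex systems*, arXiv:2402.07316.
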